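\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30mm,right=30mm,bottom=30mm,left=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Cent}{\mathrm{C}}
\newcommand{\Norm}{\mathrm{N}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\normeq}{\trianglelefteqslant}

\begin{document}

\title[The subgroup generated by derangements]{The subgroup generated by derangements, \\ with an application to common zeros of characters}
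\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a finite transitive permutation group of degree $n$ and let $D(G)$ be the subgroup generated by its derangements. We settle two problems of Bailey, Cameron, Giudici and Royle. First we prove their conjecture that $|G:D(G)| \leqs \sqrt{n}-1$ unless $G$ is regular or Frobenius, which was previously known for sufficiently large $n$. We then show that every finite group is isomorphic to $G/D(G)$ for some primitive group $G$, so there are no restrictions on the structure of a Frobenius--Wielandt complement. As an application, for every $k$ we construct a soluble group with $k$ nonlinear irreducible characters, no two of which have a common zero.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G \leqs \Sym(\Omega)$ be a finite transitive group of degree $n \geqs 2$ with point stabiliser $H$. An element of $G$ that fixes no point of $\Omega$ is called a \emph{derangement}, and Jordan \cite{Jordan} showed in 1872 that such elements always exist. The derangements therefore generate a nontrivial normal subgroup
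$$D(G) = \Big\la G \setminus \bigcup_{g \in G}H^g \Big\ra.$$
We refer the reader to \cite{Harper} for a recent survey of derangements and their applications.

It is common to have $D(G)=G$, and the most familiar exceptions are the Frobenius groups. Here $D(G)$ is the Frobenius kernel and its index can be as large as $n-1$. The structure of the quotient $G/D(G) \cong H$ is very restricted: its Sylow subgroups are cyclic or generalised quaternion, and $A_5$ is its only possible nonabelian composition factor.

The general situation is governed by Wielandt's extension \cite{Wielandt} of the theorem of Frobenius. Given groups $L \normeq H < G$, one says that $(G,H,L)$ is a \emph{$W$-triple} if $L$ contains $H \cap H^g$ for all $g \in G \setminus H$, and $H/L$ is then called a \emph{Frobenius--Wielandt complement}. If $G$ is transitive with point stabiliser $H$, then $(G,H,H\cap D(G))$ is a $W$-triple with complement isomorphic to $G/D(G)$. This goes back to work of Zantema \cite{Zantema}; see \cite{BCGR, BCGS}. Burness and Tong-Viet \cite[Section 5]{BT} obtain this triple for groups with a single class of derangements, and they use the fact that an induced character vanishes on derangements to describe groups in which an imprimitive irreducible character has just one class of zeros. These two connections are the starting point of the present paper.

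A systematic study of $G/D(G)$ was initiated by Bailey, Cameron, Giudici and Royle \cite{BCGR}, who raised two problems. The first concerns the order of this group. They conjectured that $|G:D(G)| \leqs \sqrt{n}-1$ apart from the Frobenius case, and they proved this for all groups other than the primitive affine ones. Garzoni \cite{Garzoni} later established the conjecture for all sufficiently large $n$, in his work on the proportion of derangements. Our first result proves it in every degree.

\begin{Theorem}\label{t:bound}
Let $G$ be a finite transitive permutation group of degree $n$ that is neither regular nor Frobenius. Then
$$|G:D(G)| \leqs \sqrt{n}-1.$$
If equality holds, then $n$ is a prime power and $G$ is imprimitive or affine.
\end{Theorem}

It is shown in \cite{BCGR} that $|G:D(G)|$ divides $n-1$. On the way to Theorem \ref{t:bound} we determine exactly which indices occur in each degree. Here $n_p$ is the largest power of the prime $p$ dividing $n$.

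\begin{Theorem}\label{t:div}
Let $n \geqs 2$ and $e \geqs 1$ be integers. There is a transitive group $G$ of degree $n$ with $|G:D(G)|=e$ if and only if $e$ divides $n_p-1$ for every prime divisor $p$ of $n$.
\end{Theorem}

The second problem in \cite{BCGR} is to determine the abstract groups that arise as $G/D(G)$, and examples are given there in which this quotient is not a Frobenius complement. The corresponding problem for Frobenius--Wielandt complements is older (see \cite{Espuelas} and the survey in \cite{BCGS}), and Scoppola \cite{Scoppola} proved that every group of prime power order is such a complement. Closely related constructions have appeared in the study of the homology of finite covers of surfaces, first in work of Malestein and Putman \cite{MP} and then in work of Klukowski \cite{Klukowski}, who deals with arbitrary finite soluble quotients of the fundamental group. We give a complete answer to both problems.

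\begin{Theorem}\label{t:quot}
Let $X$ be a finite group and let $p$ be a prime that does not divide $|X|$. Then there is a primitive affine group $G$ of $p$-power degree such that
$$G/D(G) \cong X.$$
Moreover, $G$ can be chosen so that $D(G)$ is soluble and every prime divisor of $|G|$ divides $p|X|$.
\end{Theorem}

\begin{Corollary}\label{c:fw}
Every finite group is isomorphic to a Frobenius--Wielandt complement.
\end{Corollary}

\begin{Remark}
Some comments on these statements are in order.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[(a)] The bound in Theorem \ref{t:bound} is attained whenever $n=q^2$ for a prime power $q$. Indeed, let $G$ consist of the maps $x \mapsto \lambda x+\mu$ and $x \mapsto \lambda x^q+\mu$ on $\F_{q^2}$ with $\lambda \neq 0$. Sending such a map to $\lambda^{q+1}$ defines a homomorphism onto $\F_q^{\times}$, and every element outside the kernel has a fixed point. These groups appear in \cite[Section 4]{BT} as examples with two classes of derangements.
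\item[(b)] By Theorem \ref{t:div}, the condition on $p$ in Theorem \ref{t:quot} is necessary.
\item[(c)] The Classification of Finite Simple Groups is used only once, through Guralnick's theorem \cite{Guralnick} in the proof of Theorem \ref{t:red}. The affine case of Theorem \ref{t:bound} does not depend on it, and neither do the other results stated in this introduction.
\end{itemize}
\end{Remark}

We now turn to character theory. By a theorem of Burnside, every nonlinear character $\chi \in \Irr(G)$ has a \emph{zero}, that is, an element $g \in G$ with $\chi(g)=0$. The extent to which different characters must share their zeros was investigated by Hung, Moret\'o and Morotti \cite{HMM}. Subsequently, Lewis, Morotti, Pacifici, Sanus and Tong-Viet \cite{LMPST} posed the problem of determining how many nonlinear irreducible characters are needed to guarantee that two of them have a common zero. They also asked how many conjugacy classes are needed so that every nonlinear irreducible character vanishes on one of them, and they obtained positive results for simple groups.

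In \cite{BT}, information on the zeros of a character is converted into information on derangements. By going in the opposite direction, we can use Theorem \ref{t:quot} to confine the zeros of a character to a normal subgroup with any prescribed quotient.

\begin{Theorem}\label{t:char}
Let $X$ be a finite group and let $p$ be a prime that does not divide $|X|$. Then there is a finite group $G$ and a nonlinear character $\chi \in \Irr(G)$ whose zeros generate a soluble normal subgroup $M$ with $G/M \cong X$. Moreover, $G$ can be chosen so that every prime divisor of $|G|$ divides $p|X|$.
\end{Theorem}

It follows that neither of the two numbers considered in \cite{LMPST} admits an absolute bound, even for soluble groups.

\begin{Corollary}\label{c:zeros}
For every positive integer $k$, there is a soluble group of odd order with $k$ nonlinear irreducible characters, no two of which have a common zero.
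\end{Corollary}

All groups are finite, apart from the free groups in Section \ref{s:quot}. We write $\Z_n$ for a cyclic group of order $n$, $(a,b)$ for the greatest common divisor of $a$ and $b$, and $\pi(X)$ for the set of primes dividing $|X|$. If $V$ is a vector space, then $V^{\#}=V \setminus \{0\}$. A linear map is \emph{fixed-point-free} if it fixes no vector in $V^{\#}$, and a linear group is \emph{semiregular} if all of its nontrivial elements are fixed-point-free.

The paper is organised as follows. In Section \ref{s:red} we prove Theorem \ref{t:div} and use it to reduce Theorem \ref{t:bound} to affine groups, which are handled in Section \ref{s:aff}. The construction for Theorem \ref{t:quot} is given in Section \ref{s:quot}, and Section \ref{s:zeros} contains the proofs of Theorem \ref{t:char} and Corollary \ref{c:zeros}.

\section{A reduction theorem}\label{s:red}

Throughout this section, $G \leqs \Sym(\Omega)$ is transitive of degree $n \geqs 2$. We fix $\alpha \in \Omega$ and set
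$$H=G_{\alpha}, \quad D=D(G), \quad R=H \cap D, \quad e=|G:D|.$$

\subsection{Preliminaries}

The three lemmas in this subsection are known (see \cite{BCGR, Zantema}), and we include the short proofs.

\begin{lemma}\label{l:coset}
Let $M$ be a group acting on a finite set $\Gamma$, let $K \normeq M$ and let $g \in M$. Then the average number of fixed points of the elements of $Kg$ is the number of $K$-orbits on $\Gamma$ stabilised by $g$.
\end{lemma}

\begin{proof}
A point $\gamma$ is fixed by exactly $|K|/|\gamma^K|$ elements of $Kg$ if $g$ stabilises $\gamma^K$, and by none otherwise. Now sum over $\gamma \in \Gamma$.
\end{proof}

\begin{lemma}\label{l:one}
The subgroup $D$ is transitive, and every element of $G \setminus D$ has exactly one fixed point.
\end{lemma}

\begin{proof}
If $D$ is intransitive, then Jordan's theorem provides an element of $G$ that stabilises no $D$-orbit. This is a derangement outside $D$, which is absurd. So $D$ is transitive. If $g \notin D$, then every element of $Dg$ has at least one fixed point, and the average number is $1$ by Lemma \ref{l:coset}.
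\end{proof}

In particular, $G=DH$ and $H/R \cong G/D$. Also $H_{\beta} \leqs R$ for all $\beta \neq \alpha$, so $(G,H,R)$ is a $W$-triple. We will exploit this property through the following observation.

\begin{lemma}\label{l:orbits}
Let $J$ be a group acting on a nonempty finite set $\Sigma$, and let $L$ be a normal subgroup of $J$ containing every point stabiliser. Then $|J:L|$ divides $|\Sigma|$, and every subgroup of $L$ has at least $|J:L|$ orbits on $\Sigma$.
\end{lemma}

\begin{proof}
Let $\sigma \in \Sigma$. The orbit $\sigma^J$ has length $|J:L|\,|L:J_{\sigma}|$, and it is a union of $L$-orbits of length $|L:J_{\sigma}|$.
\end{proof}

Suppose $J \leqs H$ and $G=DJ$. Then $|J:J \cap R|=e$, and the lemma applies with $L=J\cap R$ to every nonempty $J$-invariant subset of $\Omega \setminus \{\alpha\}$.

\subsection{Sylow subgroups}

To prove Theorem \ref{t:div}, we will find such a subgroup $J$ that normalises a suitable Sylow subgroup of $D$.

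\begin{lemma}\label{l:point}
Let $M$ be a subgroup with $G=DM$, and let $\Gamma \subseteq \Omega$ be a nonempty $M$-invariant set that contains the fixed point of every element of $M \setminus D$. Then $G=DM_{\beta}$ for some $\beta \in \Gamma$.
\end{lemma}

\begin{proof}
Set $K=M \cap D$ and $X=M/K$. We may assume that $X \neq 1$. Let $\mathcal{O}$ be the set of $K$-orbits on $\Gamma$. By Lemmas \ref{l:coset} and \ref{l:one}, each nontrivial element of $X$ fixes exactly one member of $\mathcal{O}$. Hence there are $|X|-1$ pairs $(x,O)$ such that $1 \neq x \in X$ and $x$ fixes $O \in \mathcal{O}$.

An $X$-orbit of length $\ell$ on $\mathcal{O}$ accounts for $|X|-\ell$ of these pairs, and this number is either $0$ or at least $|X|/2$. So exactly one orbit contributes, and it has length $1$. Thus $M$ stabilises $\beta^K$ for some $\beta \in \Gamma$, whence $M=KM_{\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:div}]
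Let $p$ be a prime divisor of $n$ and let $S_0$ be a Sylow $p$-subgroup of $R$. The Frattini argument gives $H=R\,\Norm_H(S_0)$, so $G=D\,\Norm_H(S_0)$. Choose a $p$-subgroup $S$ of $D$ that is maximal subject to the conditions
$$S_0 \leqs S, \qquad G=D\,\Norm_H(S).$$
We claim that $S$ is a Sylow $p$-subgroup of $D$.

Set $M=\Norm_G(S)$, $K=\Norm_D(S)$ and $\Gamma=\alpha^M$. Since $G=DM_{\alpha}$, we have $M=KM_{\alpha}$ and thus $K$ is transitive on $\Gamma$. If $g \in M \setminus D$, then the elements of $Kg$ have on average one fixed point in $\Gamma$, and none of them has more than one. Therefore $\Gamma$ contains the fixed point of every element of $M \setminus D$.

Let $T$ be a Sylow $p$-subgroup of $K$. Then $M=K\,\Norm_M(T)$, so $G=D\,\Norm_M(T)$, and Lemma \ref{l:point} yields a point $\beta \in \Gamma$ with $G=D\,\Norm_M(T)_{\beta}$. After replacing $T$ by a $K$-conjugate we may assume that $\beta=\alpha$, so $G=D\,\Norm_H(T)$. Now $S \leqs T$ since $S \normeq K$, and thus $S=T$ by maximality. This means that $S$ is a Sylow $p$-subgroup of $\Norm_D(S)$, and the claim follows.

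We have $S_{\alpha}=S \cap R=S_0$, so $|\alpha^S|=|D|_p/|R|_p=n_p$. By applying Lemma \ref{l:orbits} to the action of $\Norm_H(S)$ on $\alpha^S \setminus \{\alpha\}$, we deduce that $e$ divides $n_p-1$.

Conversely, let $e$ be any common divisor of the integers $n_p-1$. Then $\Z_e$ acts faithfully by multiplication on each field $\F_{n_p}$ with $p$ dividing $n$. If $A$ is the direct sum of these fields, then $A{:}\Z_e$ is a regular or Frobenius group of degree $n$, and its derangements generate $A$.
\end{proof}

\subsection{The reduction}

Since $e$ divides $n-1$, we have the following useful implication:
\begin{equation}\label{e:gcd}
\mbox{if $n=p^d$ and $e$ divides $p^a-1$ with $0<a<d$, then $e \leqs p^{(a,d)}-1 \leqs \sqrt{n}-1$.}
\end{equation}
The inequality in the next result is due to Bailey, Cameron, Giudici and Royle \cite{BCGR}. Theorem \ref{t:div} leads to a short proof.

\begin{theorem}\label{t:red}
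Suppose $G$ is not a primitive affine group. Then $e \leqs \sqrt{n}-1$, and the inequality is strict unless $G$ is imprimitive and $n$ is a prime power.
\end{theorem}

\begin{proof}
If $n$ is not a prime power, then $1<n_p<\sqrt{n}$ for some prime $p$, and $e \leqs n_p-1$ by Theorem \ref{t:div}. So let us assume that $n=p^d$. If $G$ is imprimitive, then $\alpha$ lies in an $H$-invariant block of size $p^a$ with $0<a<d$. Then $e$ divides $p^a-1$ by Lemma \ref{l:orbits}, and \eqref{e:gcd} applies.

It remains to consider the case where $G$ is primitive, with a minimal normal subgroup $K=T_1 \times \cdots \times T_k$ whose factors $T_i$ are nonabelian simple groups. Being transitive, $K$ contains a derangement, so $K \leqs D$ by minimality. Set $A_i=(T_i)_{\alpha}$. The orbits of $T_i$ all have the same length, so $|T_i:A_i|$ is a nontrivial power of $p$. By \cite[Theorem 1]{Guralnick}, a transitive action of a nonabelian simple group of prime power degree is either $2$-transitive, or it is the action of ${\rm PSU}_4(2)$ on $27$ points, with subdegrees $1$, $10$ and $16$. In both cases, $A_i$ has a unique fixed point and a unique longest orbit on $T_i/A_i$. In particular, $\Norm_{T_i}(A_i)=A_i$.

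Since $K_{\alpha}$ normalises each $A_i$, it follows that $K_{\alpha}=A_1 \times \cdots \times A_k$. Hence $\Omega$ is isomorphic as a $K$-set to the product of the sets $T_i/A_i$, and $K_{\alpha}$ has a unique longest orbit $\Sigma \subseteq \Omega \setminus \{\alpha\}$. This orbit is $H$-invariant because $K_{\alpha} \normeq H$. As $K_{\alpha} \leqs R$, Lemma \ref{l:orbits} gives $e=1$. The result follows since $n \geqs 5$.
\end{proof}

\section{Affine groups}\label{s:aff}

In this section we complete the proof of Theorem \ref{t:bound}. The idea is to replace the point stabiliser by the normaliser of a Sylow subgroup, which does not change the index in question, and then to apply Lemma \ref{l:orbits} to a set of vectors with few orbits.

\subsection{Preliminaries}

Let $V$ be a vector space over $\F_p$ of order $n=p^d>1$. For $H \leqs \GL(V)$, let $R(H)$ be the normal subgroup generated by the elements of $H$ that fix a nonzero vector. The following translation is taken from \cite{BCGR}.

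\begin{lemma}\label{l:aff}
If $G=V{:}H$ acts naturally on $V$, then $D(G)=V{:}R(H)$.
\end{lemma}

\begin{proof}
Nontrivial translations are derangements, and $R(H) \leqs D(G)$ by Lemma \ref{l:one}. If $h \in H \setminus R(H)$ then $h-1$ is invertible, so every map $x \mapsto xh+v$ has a fixed point. Hence all derangements lie in $V{:}R(H)$.
\end{proof}

Suppose that $G=V{:}H$ is neither regular nor Frobenius, and set $R=R(H)$ and $e=|H:R|$. Then some element $h \in R$ of prime order $r$ fixes a nonzero vector. Let $P$ be a Sylow $r$-subgroup of $R$ containing $h$. Since $H=R\,\Norm_H(P)$, we can replace $H$ and $R$ by $\Norm_H(P)$ and $\Norm_R(P)$ without changing $e$. In view of Theorem \ref{t:red}, it therefore suffices to prove that $e \leqs \sqrt{n}-1$ under the following hypotheses, which remain in force for the rest of the section:
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
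\item[(H1)] $H \leqs \GL(V)$, and $R$ is a normal subgroup of index $e$ that contains $H_v$ for all $v \in V^{\#}$;
\item[(H2)] $P \leqs R$ is a normal $r$-subgroup of $H$, and some $h \in P$ of order $r$ fixes a vector in $V^{\#}$.
\end{itemize}
By (H1), Lemma \ref{l:orbits} applies to every nonempty $H$-invariant subset of $V^{\#}$.

\subsection{Reducible and imprimitive groups}

\begin{proposition}\label{p:imp}
If $H$ is reducible or imprimitive on $V$, then $e \leqs \sqrt{n}-1$.
\end{proposition}

\begin{proof}
If $W$ is a proper nonzero $H$-invariant subspace, then $e$ divides both $|W^{\#}|$ and $|V^{\#}|$, so the bound follows from \eqref{e:gcd}.

Now suppose $H$ preserves a decomposition $V=V_1 \oplus \cdots \oplus V_k$, where $k \geqs 2$ and $|V_i|=q$ for all $i$. Let $\Sigma$ be the set of vectors in $V_1 \cup \cdots \cup V_k$ that are not fixed by $R$. This set is $H$-invariant, and it is nonempty since $R \neq 1$. There are at most $k(q-1)/2$ orbits of $R$ on $\Sigma$, so Lemma \ref{l:orbits} and Bernoulli's inequality give
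$$e \leqs \frac{k}{2}(q-1) \leqs q^{k/2}-1=\sqrt{n}-1,$$
as required.
\end{proof}

\subsection{Primitive groups}

From now on, $H$ is irreducible and primitive on $V$. In particular, $r \neq p$. By Clifford's theorem, every abelian normal subgroup of $H$ acts homogeneously, so it is cyclic and semiregular. Hence every characteristic abelian subgroup of $P$ is cyclic, and a theorem of P.~Hall \cite[Satz III.13.10]{Huppert} shows that $P$ is a central product $E \circ P_0$, where
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item $E$ is trivial or extraspecial, and has exponent dividing $r$ if $r$ is odd; and
\item $P_0$ is cyclic, or $r=2$ and $P_0$ is dihedral, semidihedral or generalised quaternion of order at least $16$.
\end{itemize}

\begin{lemma}\label{l:hall}
One of the following holds:
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] $P$ is a dihedral or semidihedral $2$-group of order at least $16$.
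\item[{\rm (ii)}] $E$ is extraspecial and $P$ has a characteristic subgroup $Q=E \circ C$, where $C=Z(Q)$ is cyclic and $Q \setminus C$ contains an element of order $r$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $Z(P)$ is semiregular, the element $h$ in (H2) is not central in $P$. So $P$ is neither cyclic nor generalised quaternion, and (i) holds if $E=1$. Assume that $E \neq 1$. If $P_0$ is cyclic, then (ii) holds with $Q=P$. Otherwise $r=2$ and $P'=P_0'$ is cyclic of order at least $4$. Here we take $Q=\Cent_P(P')=E \circ C$, where $C$ is the cyclic subgroup of index two in $P_0$. If $x \in E \setminus Z(E)$ and $y \in C$ has order $4$, then one of $x$ and $xy$ is an involution.
\end{proof}

\begin{proposition}\label{p:dih}
In case {\rm (i)} of Lemma \ref{l:hall} we have $e \leqs \sqrt{n}-1$.
\end{proposition}

\begin{proof}
The central involution of $P$ is fixed-point-free, so it is the scalar $-1$. There are at most two classes of noncentral involutions $t \in P$. Each such $t$ is conjugate to $-t$, so $|\Cent_V(t)|=\sqrt{n}$. Let $\Sigma$ be the union of the sets $\Cent_V(t)^{\#}$, which is $H$-invariant. Since $v$ and $-v$ lie in the same $P$-orbit, $P$ has at most $2\cdot(\sqrt{n}-1)/2$ orbits on $\Sigma$. Now apply Lemma \ref{l:orbits}.
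\end{proof}

\begin{proposition}\label{p:extra}
In case {\rm (ii)} of Lemma \ref{l:hall} we have $e \leqs \sqrt{n}-1$.
\end{proposition}

\begin{proof}
Write $|E|=r^{1+2m}$ and let $Z=Q'$ be the subgroup of order $r$ in $C$. The commutator map makes $Q/C$ into a nondegenerate symplectic space of dimension $2m$ over $\F_r$. Let $r^a$ be the largest order of a subgroup of $Q$ that meets $C$ trivially, and let $\mathcal{A}$ be the set of all such subgroups of order $r^a$. Note that $a \geqs 1$. We will count the $Q$-orbits on the $H$-invariant set
$$\Sigma=\bigcup_{A \in \mathcal{A}}\Cent_V(A)^{\#}.$$

Fix $A \in \mathcal{A}$ and set $q=|\Cent_V(A)|$. The group $A \cong AC/C$ is elementary abelian. By nondegeneracy, every homomorphism $A \to Z$ has the form $x \mapsto [x,g]$ for some $g \in Q$. Hence the $Q$-conjugates of $A$ are precisely the $r^a$ complements to $Z$ in $ZA$. Since $r \neq p$ and $\Cent_V(Z)=0$, the space $V$ is the direct sum of the fixed spaces of these complements. Therefore
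\begin{equation}\label{e:nq}
n=q^{r^a}.
\end{equation}
In particular, $q>1$ and $q$ is independent of $A$. Put
$$z=|\Norm_Q(A):A|=|Q|/r^{2a}=|C|\,r^{2(m-a)}.$$
If $v \in \Cent_V(A)^{\#}$, then $Q_v$ contains $A$ and meets the semiregular group $C$ trivially, so $Q_v=A$. Thus every orbit of $\Norm_Q(A)$ on $\Cent_V(A)^{\#}$ has length $z$. Writing $c$ for the number of $Q$-classes in $\mathcal{A}$ and applying Lemma \ref{l:orbits}, we conclude that
\begin{equation}\label{e:count}
q>z \quad \mbox{and} \quad e \leqs \frac{c(q-1)}{z}.
\end{equation}

Next we determine $a$ and $c$. The subgroup $ZA$ consists of the elements of order dividing $r$ in $CA$, so the $Q$-classes in $\mathcal{A}$ correspond bijectively to the subspaces $AC/C$, and these are totally isotropic. If $r$ is odd or $|C| \geqs 4$, then every coset of $C$ contains an element of order dividing $r$. By lifting a basis, we see that the subspaces $AC/C$ are then exactly the maximal totally isotropic subspaces. If $|C|=2$, then $Q=E$ and they are exactly the maximal totally singular subspaces for the quadratic form $Cx \mapsto x^2$. The standard formulae for the numbers of these subspaces give $c=c_a$, where
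$$c_j=\prod_{i=0}^{j-1}(r^{i+\epsilon}+1)$$
and the parameters are recorded in Table \ref{tab:par}.

\renewcommand{\arraystretch}{1.2}
\begin{table}[ht]
$$\begin{array}{llll} \hline
\mbox{Case} & a & \epsilon & z \\ \hline
\mbox{$r$ odd} & m & 1 & |C| \geqs r \\
r=2,\ |C| \geqs 4 & m & 1 & |C| \geqs 4 \\
Q=2^{1+2m}_{+} & m & 0 & 2 \\
Q=2^{1+2m}_{-} & m-1 & 2 & 8 \\ \hline
\end{array}$$
\caption{The parameters in Proposition \ref{p:extra}}
\label{tab:par}
\end{table}
\renewcommand{\arraystretch}{1}

By \eqref{e:nq} and \eqref{e:count}, it is enough to show that
\begin{equation}\label{e:ind}
\frac{c_j(q-1)}{z} \leqs q^{r^j/2}-1
\end{equation}
for all $j \geqs 1$. We use induction on $j$, keeping $q$, $z$ and $\epsilon$ fixed. In each row of the table we have $c_1/z=(r^{\epsilon}+1)/z \leqs r/2$, so the case $j=1$ follows from Bernoulli's inequality.

Set $y=q^{r^j/2}$. In passing from $j$ to $j+1$, the left side of \eqref{e:ind} is multiplied by $r^{j+\epsilon}+1$, and the right side by $(y^r-1)/(y-1) \geqs y^{r-1}+1$. So we need $y^{r-1} \geqs r^{j+\epsilon}$. If $r$ is odd, then $q>r$ and $y^{r-1} \geqs q^{r^j} \geqs r^{j+1}$. If $r=2$, then $q>z \geqs 2^{\epsilon+1}$ and
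$$y=q^{2^{j-1}} \geqs q^j \geqs 2^{j(\epsilon+1)} \geqs 2^{j+\epsilon}.$$
This proves \eqref{e:ind}.
\end{proof}

Theorem \ref{t:bound} now follows from Theorem \ref{t:red} and Propositions \ref{p:imp}, \ref{p:dih} and \ref{p:extra}.

\section{Prescribed quotients}\label{s:quot}

Here we prove Theorem \ref{t:quot}. By Lemma \ref{l:aff}, we need an irreducible linear group $H$ with $H/R(H) \cong X$. We first arrange that $X$ is a quotient of $H/R(H)$, and then we modify the construction to obtain an isomorphism.

We begin with two lemmas. Groups of the kind described in the first were constructed by Scoppola \cite{Scoppola} and by Malestein and Putman \cite{MP}. The proof below is a matrix version of the argument in \cite{Klukowski, MP}, where a power map is made to compute a homogeneous polynomial with no nontrivial zero.

\begin{lemma}\label{l:norm}
Let $r$ be a prime and let $m \geqs 1$. Then there is a finite $r$-group $P$, a surjective homomorphism $\varphi:P \to \Z_r^m$ and a central subgroup $Z$ of order $r$ such that $Z \leqs \la x \ra$ for all $x \in P \setminus \ker\varphi$.
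\end{lemma}

\begin{proof}
Let $k>m$ be a power of $r$ and let $W$ be an $m$-dimensional $\F_r$-subspace of $\F_{r^k}$. Let $P$ be the set of upper unitriangular matrices of size $k+1$ over $\F_{r^k}$ whose superdiagonal has the form
$$(a,a^r,\ldots,a^{r^{k-1}})$$
with $a \in W$. Superdiagonals add under multiplication, so $P$ is a group and the $(1,2)$-entry defines a homomorphism $\varphi$ onto $W \cong \Z_r^m$. Let $u$ be the matrix unit in position $(1,k+1)$, and let $Z=\{1+cu \mid c \in \F_r\}$, a central subgroup of $P$. If $x \in P$ and $\varphi(x)=a$, then
$$x^k=1+(x-1)^k=1+a^{1+r+\cdots+r^{k-1}}u.$$
The coefficient of $u$ is the norm of $a$, which is a nonzero element of $\F_r$ when $a \neq 0$. In that case $x^k$ generates $Z$.
\end{proof}

The second lemma is a standard property of free groups. It allows us to apply Lemma \ref{l:norm} to the relation subgroup in a presentation of $X$, so that the structure of $X$ itself plays no role.

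\begin{lemma}\label{l:free}
Let $L$ be a normal subgroup of a free group $F$, and suppose that $y \in F$ has prime order $r$ modulo $L$. Then $y^r \notin L'L^r$.
\end{lemma}

\begin{proof}
The subgroup $K=\la L,y \ra$ is free. Hence the homomorphism $K \to \Z/r\Z$ with kernel $L$ that sends $y$ to $1$ lifts to a homomorphism $f:K \to \Z$. Then $f(L) \subseteq r\Z$, so $f(L'L^r) \subseteq r^2\Z$. On the other hand, $f(y^r)=rf(y) \equiv r \pmod{r^2}$.
\end{proof}

\begin{proposition}\label{p:cover}
Let $X$ be a nontrivial finite group and let $p \notin \pi(X)$ be a prime. Then there is a finite vector space $V \neq 0$ over $\F_p$, an irreducible group $H \leqs \GL(V)$ and a nilpotent normal subgroup $N$ of $H$ such that
$$H/N \cong X, \qquad \pi(H)=\pi(X), \qquad R(H) \leqs N.$$
\end{proposition}

\begin{proof}
Write $X=F/L$, where $F$ is free of finite rank. Then $L$ is free of finite rank $m \geqs 1$. For each $r \in \pi(X)$, let $P_r$, $\varphi_r$ and $Z_r$ be as in Lemma \ref{l:norm}. Since $L$ is free and $L/L'L^r \cong \Z_r^m$, there is a homomorphism $\tau_r:L \to P_r$ whose composition with $\varphi_r$ has kernel $L'L^r$. Set
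$$P=\prod_{r \in \pi(X)}P_r, \qquad Z=\prod_{r \in \pi(X)}Z_r,$$
and let $\tau:L \to P$ be the homomorphism with components $\tau_r$.

The group $Z$ is cyclic of order prime to $p$, so it acts faithfully by multiplication on some finite field of characteristic $p$. Let $U$ be the $\F_pP$-module induced from this $\F_pZ$-module. As $Z$ is central in $P$, each nontrivial element of $Z$ is fixed-point-free on $U$. We view $U$ as an $\F_pL$-module via $\tau$, and we induce again to obtain a finite $\F_pF$-module $W$. The restriction of $W$ to $L$ is a direct sum of $|X|$ conjugates of $U$. In particular, $L$ induces a nilpotent $\pi(X)$-group on $W$.

We claim that every $g \in F \setminus L$ is fixed-point-free on $W$. Some power $y$ of $g$ has prime order $r$ modulo $L$, and it is enough to prove that $w=y^r \in L$ is fixed-point-free on $W$. For this, we must show that $w^f$ is fixed-point-free on $U$ for all $f \in F$. By applying Lemma \ref{l:free} to $y^f$, we see that $w^f \notin L'L^r$, so $\tau_r(w^f) \notin \ker\varphi_r$. Since $\tau_r(w^f)$ is the $r$-part of $\tau(w^f)$, it follows that
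$$Z_r \leqs \la \tau_r(w^f) \ra \leqs \la \tau(w^f) \ra.$$
But $Z_r$ fixes no nonzero vector in $U$, and the claim is proved.

Let $V$ be an irreducible $\F_pF$-submodule of $W$, and let $H$ and $N$ be the images of $F$ and $L$ in $\GL(V)$. By the claim, the kernel of the action of $F$ on $V$ is contained in $L$, so $H/N \cong X$. The claim also shows that $R(H) \leqs N$, and we have already seen that $N$ is a nilpotent $\pi(X)$-group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:quot}]
If $X=1$ then we take $G=\Z_p$. Otherwise, let $V$, $H$ and $N$ be as in Proposition \ref{p:cover}. If $N=1$, then $G=V{:}H$ has the required properties by Lemma \ref{l:aff}. So we may assume that $N \neq 1$.

Let $\widetilde{V}$ be the direct sum of $p$ copies of $V$, and let $\sigma \in \GL(\widetilde{V})$ be the cyclic shift of the coordinates. Define
$$B=\{(h_1,\ldots,h_p) \mid h_i \in H,\ Nh_1=\cdots=Nh_p\}, \qquad \widetilde{H}=B{:}\la \sigma \ra \leqs \GL(\widetilde{V}).$$
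The natural map from $B$ onto $H/N$ is invariant under $\sigma$, so it extends to a homomorphism $\psi:\widetilde{H} \to H/N$ with kernel
$$\widetilde{N}=(N \times \cdots \times N){:}\la \sigma \ra.$$

We claim that $R(\widetilde{H})=\widetilde{N}$. The element $\sigma$ fixes a nonzero vector, and so does each of the $p$ copies of $N$. Hence $\widetilde{N} \leqs R(\widetilde{H})$. Now let $g \in \widetilde{H} \setminus \widetilde{N}$. Then $g^p \in B$, and $\psi(g^p) \neq 1$ because $p$ does not divide $|X|$. So every component of $g^p$ lies in $H \setminus N$ and is fixed-point-free on $V$. It follows that $g$ is fixed-point-free on $\widetilde{V}$, which proves the claim.

The $p$ summands of $\widetilde{V}$ are irreducible $B$-modules. They are pairwise non-isomorphic, since the $i$-th copy of $N$ acts nontrivially on the $i$-th summand only. So every $B$-submodule is a sum of some of these summands, and as $\sigma$ permutes them transitively, $\widetilde{H}$ is irreducible.

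Therefore $G=\widetilde{V}{:}\widetilde{H}$ is primitive of $p$-power degree, and $\pi(G)=\pi(X) \cup \{p\}$. By Lemma \ref{l:aff}, $D(G)=\widetilde{V}{:}\widetilde{N}$ is soluble and $G/D(G) \cong X$.
\end{proof}

Corollary \ref{c:fw} follows from Theorem \ref{t:quot} and the comments after Lemma \ref{l:one}.

\section{Zeros of characters}\label{s:zeros}

For a character $\chi$ of a group $G$, let $D(\chi)$ be the subgroup generated by the zeros of $\chi$. As in \cite{BT}, the link with permutation groups is that an induced character vanishes on derangements. For a monomial character there is a partial converse, because its value at an element with a unique fixed point is a root of unity.

\begin{lemma}\label{l:mono}
Let $Y$ be a transitive permutation group of degree $n \geqs 2$, let $p$ be a prime and let $G=\Z_p \wr Y$, with base group $B$. Then $G$ has an irreducible character $\chi$ of degree $n$ such that $D(\chi)=B{:}D(Y)$.
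\end{lemma}

\begin{proof}
Identify $B$ with the group of diagonal matrices in $\GL_n(\mathbb{C})$ whose diagonal entries are $p$-th roots of unity, and identify $Y$ with a group of permutation matrices. Let $\chi$ be the trace. The restriction of $\chi$ to $B$ is a sum of $n$ distinct linear characters that are permuted transitively by $Y$, so $\chi$ is irreducible.

For $b \in B$ and $y \in Y$, the value $\chi(by)$ is a sum of roots of unity with one term for each fixed point of $y$. If $y$ is a derangement, then $\chi$ vanishes on the whole coset $By$, and these cosets generate $B{:}D(Y)$. If $y \notin D(Y)$, then $|\chi(by)|=1$ by Lemma \ref{l:one}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:char}]
By Theorem \ref{t:quot}, there is a primitive group $Y$ such that $D(Y)$ is soluble, $Y/D(Y) \cong X$ and $\pi(Y) \subseteq \pi(X) \cup \{p\}$. Now apply Lemma \ref{l:mono} to $\Z_p \wr Y$.
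\end{proof}

\begin{proof}[Proof of Corollary \ref{c:zeros}]
We use induction on $k$, starting with the trivial group for $k=0$. Suppose that $X$ is a soluble group of odd order with nonlinear irreducible characters $\chi_1,\ldots,\chi_k$, no two of which have a common zero. Choose an odd prime $p \notin \pi(X)$, and let $G$, $M$ and $\chi$ be as in Theorem \ref{t:char}. Then $G$ is soluble of odd order.

View each $\chi_i$ as an irreducible character of $G$ with $M$ in its kernel. The sets of zeros of these characters are pairwise disjoint subsets of $G \setminus M$, while every zero of $\chi$ lies in $M$. Hence no two of $\chi_1,\ldots,\chi_k,\chi$ have a common zero.
\end{proof}

\begin{rem}
For small $k$, one can apply Lemma \ref{l:mono} directly to a sharply $2$-transitive group. The irreducible characters of $A_5$ of degrees $3$, $4$ and $5$ vanish precisely on the elements of order $3$, $2$ and $5$, respectively. So if $Y=11^2{:}\SL_2(5)$, which is one of the groups singled out in \cite{BT}, then $\Z_2 \wr Y$ has four nonlinear irreducible characters with pairwise disjoint sets of zeros. In the same way, $Y=5^2{:}\SL_2(3)$ gives a soluble group with three such characters, of degrees $2$, $3$ and $25$. The groups $\Z_2 \wr Y$ are not Frobenius complements, and Theorem \ref{t:quot} is what allows the process to be repeated.
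\end{rem}

\end{document}
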